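\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}

\begin{center}
{\LARGE A Short Proof of the Minimax Rates for Robust Signal Detection under QCO Constraints}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li and Neykov determined, up to logarithmic factors, the smallest Gaussian mean that can be detected when the mean lies in a quadratically convex orthosymmetric (QCO) set and an adaptive adversary replaces a fraction $\epsilon$ of the samples. We give a short proof of their theorem. The three lower bounds follow from one inequality, obtained from concentration in Hamming distance. The two upper bounds follow from one test, which thresholds the value of a convex program and needs no iterative filtering. The argument also proves slightly more: the rate of their exponential-time test is attained in polynomial time, for every $\epsilon<1/2$ and signals of any length.
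\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Signal Detection from Corrupted Data}

To decide whether Gaussian observations have mean zero, one normally looks at the length of their sum. One false observation can give that sum any value, so another test is needed when the data cannot be fully trusted. \citet{LN} found how strong a signal must be for reliable detection in this situation, when prior information confines it to a known set. Their answer is simple, but its proof is long. The purpose of this paper is to give a short one.

\subsection*{Strong Contamination Model}

The adversary considered here knows the true distribution and the test. It sees the whole sample before choosing which observations to replace. The false observations may therefore be aligned with the noise in the genuine ones. These cross terms are the main obstacle for an efficient test, and our statistic is built so that they cancel.

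\subsection*{Kolmogorov Widths and QCO Sets}

The prior information is a QCO set in the sense of \citet{DLM}. Examples are the whole space, axis-aligned boxes and ellipsoids, and weighted $\ell_p$ balls with $p\ge2$. The set affects the detection rate only through its Kolmogorov widths, which measure how much of a signal can be lost by projecting to a lower dimension.

\subsection{Problem Formulation and Our Contributions}

Fix $\sigma>0$, $\epsilon\in[0,1/2)$, $\alpha\in(0,1/2)$ and a QCO set $K\subset\R^d$, all known. The original sample $\tilde{\mathbf X}$ consists of $N$ independent draws from $\mathcal N(\mu,\sigma^2I_d)$, and its law is $\PP_\mu$. We observe $\mathbf X=\mathcal C(\tilde{\mathbf X})$, where the adversary $\mathcal C$ changes at most $m:=\lfloor\epsilon N\rfloor$ draws. The hypotheses are
\[
H_0:\mu=0,\qquad H_1:\mu\in K,\ \|\mu\|\ge\rho .
\]
Call a test $\phi$ \emph{valid against} $\mu$ if
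\[
\sup_{\mathcal C}\PP_0\big(\phi(\mathbf X)=1\big)\le\alpha
\quad\text{and}\quad
\sup_{\mathcal C}\PP_\mu\big(\phi(\mathbf X)=0\big)\le\alpha .
\]
Call it \emph{valid} if this holds for every $\mu$ in $H_1$.

The main result of \citet[Section 3.3]{LN} gives a necessary condition on $\rho$ for a valid test to exist. It also gives two nearly matching sufficient conditions, one for an exponential-time test and one for a polynomial-time test. We prove all of these, with two simplifications.

\begin{enumerate}
\item \emph{One inequality gives the three lower bounds.} The original proof uses a second-moment calculation, a reduction through differential privacy with a sequential coupling, and a construction with truncated mixtures. We keep the second-moment calculation and replace the other two by one use of the bounded differences inequality.
\item \emph{One statistic gives both upper bounds.} The original efficient test filters the data by norms, then by one of two iterative spectral procedures, and then by row sums. Its analysis tracks how much weight the genuine observations lose along the way. We minimize one convex function instead. Under $H_0$ we evaluate it at one point, and under $H_1$ we bound it from below by linear algebra.
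\end{enumerate}

Beyond elementary facts, we use only the three standard results stated in Appendix~\ref{app:tools}.

\subsection{Related Literature}

Without contamination, random-sign priors and the minimization of the $\ell_4$ norm over the alternative are classical; see \citet{Erm}, \citet{Bar} and \citet{IS}. With contamination and $K=\R^d$, the rate is due, up to logarithms, to \citet{Nar} and \citet{CHLLN}. The latter paper introduced the filtering test that \citet{LN} extend. The later efficient tests of \citet{LN2} and \citet{TCLY} build on the same method.

The quantities we control come from that work. They are the row sums of the Gram matrix and a spectral quantity whose form depends on whether the sample size exceeds the dimension. Convex programs over sample weights go back to \citet{DKKLMS}, as does bounding the second moment of the outliers by subtracting that of the inliers.

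Related ideas appear for random graphs with corrupted vertices. \citet{AJKSZ} combine spectral filtering with degree trimming. \citet{LM} constrain the spectrum of an entrywise product with a weight matrix. Closest in spirit is \citet{CDHT}, who use degree sums and spectral certificates inside a degree-8 sum-of-squares program to estimate an edge density, with breakdown point $1/2$. What we add is the statistic \eqref{eq:T} and its direct analysis.

For lower bounds, \citet{MDM} derive poisoning attacks from Hamming concentration, and \citet{ASZ} use Hamming couplings in robust testing. The link between such couplings and concentration is due to \citet{Mar}. Our lower bound can be viewed as the concentration form of the coupling argument in \citet{LN}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} states the results and explains how they fit together, and Section~\ref{sec:disc} discusses their scope. Appendix~\ref{app:alg} gives the algorithm, Appendix~\ref{app:tools} the quoted tools, and Appendix~\ref{app:proofs} the proofs.

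\section{Preliminary}\label{sec:prelim}

\subsection{Notations and Definitions}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. For matrices, $A\circ W$ is the entrywise product, $\langle A,W\rangle=\sum_{ij}A_{ij}W_{ij}$, and $\preceq$ is the semidefinite order. The all-ones vector is $\one$, and $\one_S$ is the indicator of $S\subset[N]$. The symbol $c$ denotes a positive universal constant that may change between occurrences, and $a\lesssim b$ means $a\le cb$. A subscript $\alpha$ allows dependence on $\alpha$. At $\epsilon=0$ we read $\epsilon\sqrt{\ln(1/\epsilon)}$ as $0$.

\begin{definition}[QCO set]
A nonempty set $K\subset\R^d$ is QCO if it is convex, it is invariant under sign changes of coordinates, and $\{(\theta_1^2,\dots,\theta_d^2):\theta\in K\}$ is convex.
\end{definition}

\begin{definition}[Kolmogorov width]
For $0\le k\le d$, let $D_k=\min_\Pi\sup_{\theta\in K}\|\theta-\Pi\theta\|$, where $\Pi$ ranges over orthogonal projections of rank $k$. Put $D_{-1}=\infty$.
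\end{definition}

The minimum is attained, since the supremum is lower semicontinuous in $\Pi$.

\begin{definition}[Optimal dimensions, \citealp{LN}]
With $j$ ranging over $\{0,\dots,d\}$, let
\[
k_1^\star=\max\Big\{j:D_{j-1}^2>\sigma^2\frac{\sqrt j}{N}\Big\},\qquad
k_2^\star=\max\Big\{j:D_{j-1}^2>\sigma^2\epsilon\sqrt{\frac jN}\Big\},\qquad
k^\star=\min\{k_1^\star,k_2^\star\}.
\]
\end{definition}

\section{Main Results}\label{sec:main}

\subsection{Lower Bounds}

\subsubsection{Based on a Geometric Property}

A large width forces $K$ to contain a vector whose mass is spread out.

\begin{lemma}\label{lem:geo}
If $1\le k\le d$ and $0<\rho<D_{k-1}$, then $\inf\{\|\theta\|_4^4:\theta\in K,\ \|\theta\|=\rho\}\le\rho^4/k$.
\end{lemma}

\citet{LN} prove an $\ell_\infty$ version by the minimax theorem. We keep their idea of comparing with a vector that vanishes on $k-1$ chosen coordinates. Since the $\ell_4$ norm is all we need, a first-order perturbation suffices.

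\subsubsection{Based on Concentration of Measure}

A robust test must separate typical null samples from typical alternative samples by Hamming distance more than $2m$. Concentration then makes the latter very unlikely under the null. This is possible only if the likelihood ratio has a large second moment.

\begin{lemma}\label{lem:info}
If one test is valid against all the vectors $(\pm\theta_1,\dots,\pm\theta_d)$, then
\begin{equation}\label{eq:info}
\sum_{j=1}^d\ln\cosh\big(N\theta_j^2/\sigma^2\big)\gtrsim_\alpha 1+\epsilon^2N .
\end{equation}
\end{lemma}

The bound $\ln\cosh x\le x^2/2$ will give the two lower bounds that involve the widths. The bound $\ln\cosh x\le|x|$ will give the third.

\subsection{Upper Bounds}\label{sec:upper}

Fix $1\le k\le d$ and a projection $\Pi$ attaining $D_k$, and identify its range with $\R^k$. Put $Y_i=\Pi X_i/\sigma$ and $\nu=\Pi\mu/\sigma$. Let $C$ be a set of exactly $m$ indices that contains the corrupted ones, and let $G=[N]\setminus C$. Then $Y_i=\nu+\xi_i$ for $i\in G$, where $\xi_1,\dots,\xi_N$ are the independent $\mathcal N(0,I_k)$ noise vectors of the original sample. The relevant scales are
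\[
\delta=\epsilon\sqrt{\ln(1/\epsilon)}+\sqrt{\frac{\ln(1/\alpha)}N},
\qquad
\tau=N^2\Big(\delta^2+\delta\sqrt{\frac kN}\Big).
\]

\subsubsection{The Statistic}

Let $A=(\langle Y_i,Y_j\rangle)_{i,j\le N}-kI_N$. If $G$ were known, we would use the chi-square statistic $\langle A,\one_G\one_G^\top\rangle$. We replace the unknown matrix $\one_G\one_G^\top$ by a variable in the convex set
\[
\mathcal W=\big\{W\in[0,1]^{N\times N}:\ W\succeq0,\ \one^\top W\one\ge(N-m)^2\big\}.
\]
For $S\subset[N]$ write $Q_W(S)=\sum_{i,j\in S}A_{ij}W_{ij}$, and define
\[
f(W)=\max_{|S|=m}\big\{Q_W(S^c)-Q_W(S)\big\},\qquad
g(W)=\begin{cases}
\lmax(A\circ W),&N\le k,\\[2pt]
\lmax\big(\sum_iW_{ii}Y_iY_i^\top\big)-N,&N>k.
\end{cases}
\]
Both functions are convex. Our statistic is
\begin{equation}\label{eq:T}
T=\min_{W\in\mathcal W}\big\{f(W)+m\,g(W)\big\}.
\end{equation}

Subtracting $Q_W(S)$ is what makes $f$ computable. If $b_1,\dots,b_N$ are the row sums of $A\circ W$, then the entries between $S$ and $S^c$ cancel in the identity
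\begin{equation}\label{eq:rows}
\sum_{i\notin S}b_i-\sum_{i\in S}b_i=Q_W(S^c)-Q_W(S).
\end{equation}
The best $S$ therefore picks out the $m$ smallest row sums.

The term $m\,g(W)$ pays for the subtraction. Taking $S=C$ gives
\begin{equation}\label{eq:split}
f(W)+m\,g(W)\ \ge\ Q_W(G)+\big[m\,g(W)-Q_W(C)\big].
\end{equation}
The first term involves only genuine observations and carries the signal. The bracket will turn out to be nearly nonnegative.

\subsubsection{Guarantees}

Let $\Xi$ be the $N\times k$ matrix with rows $\xi_i^\top$, and put
\[
B=\Xi\Xi^\top-kI_N,\qquad \mathcal U=\{u\in[0,1]^N:\one^\top u\le2m\}.
\]
The next lemma contains all the probability used for the upper bound. It does not involve the adversary.

\begin{lemma}\label{lem:noise}
There is a deterministic $\gamma\ge\sqrt{Nk}$, given in \eqref{eq:gamma}, with $m\gamma\lesssim\tau$ and the following property. For each fixed $\nu$, with probability at least $1-\alpha$:
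\begin{enumerate}
\item[(i)] $\|\Xi\|^2\le\max\{N,k\}+\gamma$, \ $B\succeq-\gamma I_N$, \ and \ $\Xi^\top\Xi\succeq(N-\gamma)I_k$;
\item[(ii)] $\sum_iu_i\xi_i\xi_i^\top\preceq(k+\gamma)I_k$ for all $u\in\mathcal U$;
\item[(iii)] $|u^\top B\one|\lesssim\tau$ and $|u^\top\Xi\nu|\lesssim\sqrt\tau\,\|\nu\|$ for all $u\in\mathcal U\cup\{\one\}$.
\end{enumerate}
\end{lemma}

The rest of the argument is deterministic.

\begin{lemma}\label{lem:det}
There is a universal $c_1>0$ such that, whenever (i)--(iii) hold and whatever the adversary does:
\begin{enumerate}
\item[(a)] $T\le c_1\tau$ if $\nu=0$;
\item[(b)] $T\ge(N-2m)^2\|\nu\|^2-c_1\big(\tau+N\sqrt\tau\,\|\nu\|\big)$ for general $\nu$.
\end{enumerate}
\end{lemma}

Thresholding $T$ at a constant multiple of $\tau$ gives the following result.

\begin{theorem}[Upper bound in dimension $k$]\label{thm:k}
For each $1\le k\le d$, the test of Appendix~\ref{app:alg} is valid whenever
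\[
\rho^2\ge D_k^2+\frac{c\,\sigma^2}{(1-2\epsilon)^4}\Big(\delta^2+\delta\sqrt{\frac kN}\Big).
\]
Given the projected data, it runs in time polynomial in $N$, $k$ and $\ln(1/\alpha)$.
\end{theorem}

\subsection{Main Results}

Define
\[
\rho_-^2=\sigma^2\max\Big\{\frac{\sqrt{k_1^\star}}N,\ \epsilon\sqrt{\frac{k_2^\star}N},\ \epsilon^2\Big\},
\qquad
\rho_+^2=\sigma^2\Big(\delta^2+\delta\sqrt{\frac{k^\star}N}\Big).
\]

\begin{theorem}[Main lower bound]\label{thm:lower}
If $H_1$ is nonempty and a valid test exists, then $\rho\gtrsim_\alpha\rho_-$.
\end{theorem}

Nonemptiness is implicit in \citet{LN}. It cannot be dropped, since the test that always accepts is valid against an empty alternative.

\begin{theorem}[Main upper bound]\label{thm:upper}
If $\rho\ge c(1-2\epsilon)^{-2}\rho_+$, then a valid test exists. Given the optimal rank-$k^\star$ projection of the data, it runs in time polynomial in $N$, $k^\star$ and $\ln(1/\alpha)$.
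\end{theorem}

\citet{LN} likewise assume that the optimal projection can be computed. They work with $\epsilon<c_0<1/2$, so that $(1-2\epsilon)^{-2}$ is bounded, and with $k_1^\star\ge1$. Their rates for the exponential-time and polynomial-time tests are, respectively,
\begin{align*}
E^2&=\sigma^2\max\Big\{\frac{\sqrt{k^\star}}N,\ \epsilon^2\ln\frac1\epsilon,\ \epsilon\sqrt{\frac{k^\star\ln(1/\epsilon)}N}\Big\},\\
P^2&=\sigma^2\max\Big\{\frac{\epsilon\ln(N/\alpha)}{\sqrt N},\ \epsilon^2\ln\frac N\alpha,\ \epsilon\sqrt{\frac{k^\star\ln(N/\alpha)}N},\ \frac{\sqrt{k^\star}\ln(1/\alpha)}N\Big\}.
\end{align*}
The constant in front of $E$ depends on $\alpha$ in their result.

\begin{corollary}[The rates of Li and Neykov]\label{cor}
If $k_1^\star\ge1$, then $\rho_+\lesssim_\alpha E$ and $\rho_+\lesssim P$. Hence the polynomial-time test of Theorem~\ref{thm:upper} attains both rates. Moreover, $E^2\lesssim\ln(1/\epsilon)\rho_-^2$ for $\epsilon>0$, and $E\le\rho_-$ for $\epsilon=0$.
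\end{corollary}

\section{Discussion}\label{sec:disc}

\subsection{Other Constraint Sets}

The upper bound uses no property of $K$ other than its widths. The proofs also apply to QCO sets $K\subset\ell_2$ with $D_k\to0$. Lemma~\ref{lem:geo} uses no compactness, and the second-moment formula behind Lemma~\ref{lem:info} holds for $\theta\in\ell_2$. For the test, any rank-$k$ projection with error at most $D_k+\sigma\delta$ will do.

\subsection{Open Problems and Future Work}

The logarithmic gap between $\rho_-$ and $\rho_+$ remains. Solving \eqref{eq:T} by a general-purpose method is also slower than the quadratic-time filter of \citet{CHLLN}, so a specialized solver would be useful. We have not treated the separate extension to $\ell_p$ separation in \citet[Section 4]{LN}.

\appendix

\section{The Polynomial-Time Algorithm}\label{app:alg}

The input is $Y_1,\dots,Y_N$, as in Section~\ref{sec:upper}. Put $\Lambda=\sqrt{N+k+\gamma}$.
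\begin{enumerate}
\item If more than $m$ of the $Y_i$ have norm above $\Lambda$, reject $H_0$ and stop. Otherwise replace every $Y_i$ of norm above $3\Lambda$ by $0$.
\item Compute $\hat T$ with $|\hat T-T|\le\tau$. Reject $H_0$ if and only if $\hat T>(c_1+1)\tau$.
\end{enumerate}
Step 1 serves only to make the running time independent of the size of the outliers.

\section{Standard Tools}\label{app:tools}

\begin{lemma}[Bounded differences, \citealp{McD}]\label{lem:mcd}
Let $Z$ be a measurable function of $N$ independent random elements that changes by at most $1$ when one of them is changed. For $x\ge0$, each of $\PP(Z\ge\EE Z+x)$ and $\PP(Z\le\EE Z-x)$ is at most $e^{-2x^2/N}$.
\end{lemma}

\begin{lemma}[{\citealp[Theorem II.13]{DS}}]\label{lem:ds}
Let $\Gamma$ be an $n\times l$ matrix of independent standard normal entries, and let $x\ge0$. Each of the inequalities
\[
\|\Gamma\|\le\sqrt n+\sqrt l+x,\qquad \min_{\|v\|=1}\|\Gamma v\|\ge\sqrt n-\sqrt l-x
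\]
fails with probability at most $e^{-x^2/2}$. (The second is trivial if $n<l$.)
\end{lemma}

\begin{lemma}[{Ellipsoid method, \citealp[Section 4.3]{GLS}}]\label{lem:gls}
Suppose a convex body in $\R^n$ contains a given ball of radius $r_0$ and lies in a given ball of radius $r_1$. The minimum over the body of a convex $L$-Lipschitz function on $\R^n$ can be computed to within $1$ using a number of membership tests, function evaluations and arithmetic operations that is polynomial in $n$, $\ln(r_1/r_0)$ and $\ln(2+Lr_1)$.
\end{lemma}

\section{Deferred Proofs of the Lemmas and Main Theorems}\label{app:proofs}

By rescaling, we take $\sigma=1$ throughout.

\subsection{Proof of Lemma~\ref{lem:geo}}

The set $\Delta=\{(\theta_j^2/\rho^2)_j:\theta\in K,\ \|\theta\|=\rho\}$ is a convex set of probability vectors. We must show that $\beta:=\inf_{p\in\Delta}\|p\|^2\le1/k$.

For any set $J$ of $k-1$ coordinates, some $q\in\Delta$ vanishes on $J$. Indeed, $D_{k-1}>\rho$ gives a $\theta\in K$ whose restriction to $J^c$ has norm above $\rho$. This restriction is the average of $\theta$ and a sign change of $\theta$, so it lies in $K$. As $0\in K$, we may shrink it to norm $\rho$.

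Given $p\in\Delta$, let $J$ index its $k-1$ largest entries. All other entries are at most $1/k$, so $\langle p,q\rangle\le1/k$. For $0<\lambda<1$,
\[
\beta\le\|(1-\lambda)p+\lambda q\|^2\le(1-\lambda)^2\|p\|^2+2\lambda/k+\lambda^2 .
\]
Taking the infimum over $p$ gives $(2-\lambda)\beta\le2/k+\lambda$. Now let $\lambda\to0$.\qed

\subsection{Proof of Lemma~\ref{lem:info}}

Let $\mu,\mu'$ be independent uniform sign changes of $\theta$. Put $\mathbb Q=\EE\,\PP_\mu$ and $L=d\mathbb Q/d\PP_0$, and let $H$ be the left side of \eqref{eq:info}. Then
\[
\EE_0L^2=\EE\,e^{N\langle\mu,\mu'\rangle}=\prod_j\cosh(N\theta_j^2)=e^H .
\]
The adversary may leave the data unchanged, so
\[
1-2\alpha\le\EE_0\big[(L-1)\phi\big]\le\sqrt{e^H-1}.
\]
Thus $H\gtrsim_\alpha1$.

For $j=0,1$, let $F_j$ be the set of samples on which $\phi$ returns $j$ after every change of at most $m$ observations. Validity gives $\PP_0(F_0)\ge1/2$ and $\mathbb Q(F_1)\ge1/2$.\footnote{For Borel $\phi$, the complement of $F_j$ is analytic, hence universally measurable, and von Neumann's selection theorem provides an adversary that forces the answer $1-j$ there. By inner regularity, the concentration step need only be checked for compact subsets of $F_0$ and $F_1$, for which $Z$ is Borel.} A sample in $F_0$ and a sample in $F_1$ differ in at least $2m+1\ge\epsilon N$ observations, since otherwise both could be changed into the same sample.

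Let $Z$ be the Hamming distance to $F_0$, and let $a=\EE_0Z$. Then $Z=0$ on $F_0$ and $Z\ge\epsilon N$ on $F_1$. By Lemma~\ref{lem:mcd},
\[
\PP_0(F_0)\,\PP_0(F_1)\le\exp\Big(-\frac{2a^2+2(\epsilon N-a)_+^2}{N}\Big)\le e^{-\epsilon^2N}.
\]
Cauchy--Schwarz gives $\mathbb Q(F_1)^2\le\PP_0(F_1)e^H$, so
\[
\tfrac18\le\PP_0(F_0)\,\mathbb Q(F_1)^2\le e^{H-\epsilon^2N}.
\]
Hence $1+\epsilon^2N\le1+\ln8+H\lesssim_\alpha H$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Since $H_1$ is nonempty, $K$ contains vectors of norm exactly $\rho$. Lemma~\ref{lem:info} applies to every such $\theta$ and gives
\[
\min\{N\rho^2,\ N^2\|\theta\|_4^4\}\gtrsim_\alpha1+\epsilon^2N .
\]
In particular $\rho^2\gtrsim_\alpha\epsilon^2$.

Let $(k,a)$ be either $(k_1^\star,N^{-1/2})$ or $(k_2^\star,\epsilon)$. It remains to show $\rho^2\gtrsim_\alpha a\sqrt{k/N}$, and we may assume $k\ge1$. If $\rho\ge D_{k-1}$, this follows from the definition of $k$. Otherwise Lemma~\ref{lem:geo} gives $N^2\rho^4/k\gtrsim_\alpha1+\epsilon^2N\ge a^2N$, as required.\qed

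\subsection{Proof of Lemma~\ref{lem:noise}}

Statements (ii) and (iii) are preserved under convex combinations of $u$. Within $\mathcal U$ it is therefore enough to treat the vertices $u=\one_U$, $|U|\le2m$. Their number $M$ satisfies $M\epsilon^{2\epsilon N}\le(1+\epsilon)^N$, so $\ln M\le4\epsilon N\ln(1/\epsilon)$. (If $\epsilon=0$, then $M=1$.) Put
\[
h=N\delta,\qquad t=\sqrt{2\ln(12/\alpha)},\qquad r=\sqrt{2m}+\sqrt{t^2+2\ln M},
\]
and
\begin{equation}\label{eq:gamma}
\gamma=3\sqrt{Nk}+2t\sqrt N+2r\sqrt k+r^2 .
\end{equation}
Then $\tau=h^2+h\sqrt{Nk}$, and each of $m$, $t\sqrt N$ and $r\sqrt m$ is $\lesssim h$. This gives $m\gamma\lesssim\tau$ term by term.

Let $\zeta=\Xi^\top\one\sim\mathcal N(0,NI_k)$. Apply Lemma~\ref{lem:ds} to $\Xi$, to $\Xi^\top$ and to the $k\times1$ matrix $\zeta/\sqrt N$, and use $(a-b)_+^2\ge a^2-2ab$ for $a,b\ge0$. Together with the normal tail bound, this shows that outside an event of probability $7e^{-t^2/2}$,
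\begin{gather*}
\|\Xi\|\le\sqrt N+\sqrt k+t,\qquad
\big|\|\zeta\|-\sqrt{Nk}\big|\le(1+t)\sqrt N,\qquad
|\langle\zeta,\nu\rangle|\le t\sqrt N\|\nu\|,\\
\Xi^\top\Xi\succeq\big(N-2\sqrt N(\sqrt k+t)\big)I_k,\qquad
\Xi\Xi^\top\succeq\big(k-2\sqrt k(\sqrt N+t)\big)I_N .
\end{gather*}
These imply (i), because $\min\{N,k\}\le\sqrt{Nk}$ and $t\le r$. They also imply (iii) for $u=\one$, because $\one^\top B\one=\|\zeta\|^2-Nk$.

Now fix $u=\one_U$, and write $u=\frac{|U|}N\one+u'$. Then $u'\perp\one$ and $\|u'\|^2\le2m$, so the Gaussian vector $\Xi^\top u'$ is independent of $\zeta$. Let $\Xi_U$ consist of the rows of $\Xi$ in $U$. By Lemma~\ref{lem:ds} and the normal tail bound, outside an event of probability $5e^{-t^2/2}/M$,
\[
\|\Xi_U\|\le\sqrt k+r,\qquad
|\langle\Xi^\top u',\zeta\rangle|\le r\sqrt{2m}\,\|\zeta\|,\qquad
|u^\top\Xi\nu|\le r\sqrt{2m}\,\|\nu\| .
\]
The first inequality gives (ii). The other two give (iii), since
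\[
u^\top B\one=\tfrac{|U|}N\,\one^\top B\one+\langle\Xi^\top u',\zeta\rangle
\quad\text{and}\quad
r\sqrt m\,\|\zeta\|\lesssim h(\sqrt{Nk}+h)=\tau .
\]
Summing over $U$, the total failure probability is at most $12e^{-t^2/2}=\alpha$.\qed

\subsection{Proof of Lemma~\ref{lem:det}}

\paragraph{Part (a).} Take $W=\one_G\one_G^\top\in\mathcal W$, so that $A\circ W=B\circ W$. The bound on $\|\Xi\|$ in (i) gives $g(W)\le\gamma$ in both cases of its definition. Given $S$ with $|S|=m$, let $U=S\cup C$. By (ii), $\one_U^\top B\one_U\le|U|(\|\Xi_U\|^2-k)\le2m\gamma$. Hence, by (iii),
\[
Q_W(S^c)=\one^\top B\one-2\,\one_U^\top B\one+\one_U^\top B\one_U\le c\tau .
\]
Also $Q_W(S)=\one_{S\cap G}^\top B\one_{S\cap G}\ge-m\gamma$ by (i). Thus $T\le f(W)+m\,g(W)\le c\tau$.

\paragraph{Part (b).} Fix any $W\in\mathcal W$. We bound the two terms on the right of \eqref{eq:split}.

\medskip\noindent\textbf{Step I: the weights on $G$ are nearly of rank one.}
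Let $V=W\circ\one_G\one_G^\top\succeq0$. The triangle inequality for the seminorm $x\mapsto\sqrt{x^\top Wx}$ gives
\[
s:=\sqrt{\one^\top V\one}\ \ge\ \sqrt{\one^\top W\one}-\sqrt{\one_C^\top W\one_C}\ \ge\ N-2m>0 .
\]
Put $w=V\one/s$ and $u=\one-w$. Cauchy--Schwarz gives $(x^\top w)^2\le x^\top Vx$ for all $x$, that is, $V\succeq ww^\top$. So $w_i^2\le V_{ii}\le1$. Moreover $w_i\ge0$ and $\one^\top w=s$. Since $1-w_i^2\le2u_i$, we obtain
\begin{equation}\label{eq:rank}
u\in\mathcal U,\qquad V_{ii}\ge1-2u_i,\qquad \operatorname{tr}(V-ww^\top)\le4m .
\end{equation}

\medskip\noindent\textbf{Step II: the genuine block.}
For $i,j\in G$ we have $A_{ij}=\|\nu\|^2+\langle\xi_i+\xi_j,\nu\rangle+B_{ij}$. Therefore
\[
Q_W(G)=s^2\|\nu\|^2+2s(\one-u)^\top\Xi\nu+(\one-2u)^\top B\one+\big\langle B,\ V-ww^\top+uu^\top\big\rangle .
\]
The matrix $V-ww^\top+uu^\top$ is positive semidefinite with trace at most $6m$. By (i), the last term is thus at least $-6m\gamma$. Applying (iii) to the two middle terms, with $s\le N$, gives
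\begin{equation}\label{eq:good}
Q_W(G)\ge(N-2m)^2\|\nu\|^2-c\big(\tau+N\sqrt\tau\,\|\nu\|\big).
\end{equation}

\medskip\noindent\textbf{Step III: the corrupted block.}
We claim that
\begin{equation}\label{eq:bad}
Q_W(C)\le m\,g(W)+c\big(\tau+N\sqrt\tau\,\|\nu\|\big).
\end{equation}
If $N\le k$, this is immediate: $Q_W(C)=\one_C^\top(A\circ W)\one_C\le m\,g(W)$.

Suppose $N>k$, so that $k\le\gamma$. For $i,j\in C$, write $W_{ij}=R_{ij}\sqrt{W_{ii}W_{jj}}$ with $R\succeq0$ and $\operatorname{tr}R\le m$. Dropping the nonpositive diagonal terms $-kW_{ii}$ bounds $Q_W(C)$ by the inner product of $R$ with the Gram matrix of the vectors $\sqrt{W_{ii}}\,Y_i$, $i\in C$. Hence
\[
Q_W(C)\le m\,\lmax\Big(\sum_{i\in C}W_{ii}Y_iY_i^\top\Big).
\]
Let $v$ be a unit vector and $x=\Xi v$. By \eqref{eq:rank}, (i) and (ii),
\begin{align*}
\sum_{i\in G}W_{ii}\langle Y_i,v\rangle^2
=\sum_{i=1}^NV_{ii}\big(x_i+\langle\nu,v\rangle\big)^2
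&\ge\sum_{i=1}^N(1-2u_i)x_i^2-2\|\nu\|\sqrt N\,\|x\|\\
&\ge N-5\gamma-2\|\nu\|\sqrt{N(N+\gamma)} .
\end{align*}
The sum of $W_{ii}\langle Y_i,v\rangle^2$ over all $i\in[N]$ is at most $N+g(W)$. Subtracting, we get
\[
Q_W(C)\le m\,g(W)+5m\gamma+2m\|\nu\|\sqrt{N(N+\gamma)} .
\]
This proves \eqref{eq:bad}, since $m\sqrt{N(N+\gamma)}\le N(m+\sqrt{m\gamma})\lesssim N\sqrt\tau$.

Substituting \eqref{eq:good} and \eqref{eq:bad} into \eqref{eq:split} proves (b).\qed

\subsection{Proof of Theorem~\ref{thm:k}}

Work on the event of Lemma~\ref{lem:noise}, on which $\|\xi_i\|\le\Lambda$ for all $i$. Under $H_0$, Step 1 of the algorithm does not reject. Whenever it does not reject, some genuine $Y_i$ has norm at most $\Lambda$, because $|G|>m$. Then $\|\nu\|\le2\Lambda$, and every genuine $Y_i$ has norm at most $3\Lambda$. So Step 1 alters only corrupted observations, and Lemma~\ref{lem:det} applies to its output.

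Under $H_0$ we get $\hat T\le(c_1+1)\tau$, and the test accepts. Under $H_1$ we have $\|\nu\|^2\ge\rho^2-D_k^2$. If the constant in the theorem is large enough, then $y:=N\|\nu\|/\sqrt\tau$ is at least $(3c_1+3)(1-2\epsilon)^{-2}$. Therefore
\[
T/\tau\ge(1-2\epsilon)^2y^2-c_1(1+y)\ge(c_1+3)y>c_1+2,
\]
and the test rejects.

It remains to compute $\hat T$. As $\tau>1$, accuracy $1$ suffices. If $m=0$, then $T=\one^\top A\one$. If $m\ge1$, view $\mathcal W$ in the space of symmetric matrices with the Frobenius norm. It lies in the ball of radius $N$ about $0$, and it contains the ball of radius $\frac1{2N}$ about $(1-\frac1N)\one\one^\top+\frac1{2N}I_N$. Membership is tested by linear inequalities and a semidefiniteness check. By \eqref{eq:rows}, evaluating the objective takes one sort and one eigenvalue computation. After Step 1, its Lipschitz constant is polynomial in $N$, $k$ and $\Lambda$. Lemma~\ref{lem:gls} now gives the running time.\qed

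\subsection{Proof of Theorem~\ref{thm:upper}}

Let $\eta=\max\{\epsilon,N^{-1/2}\}\lesssim\delta$. Either $k^\star=d$ and $D_{k^\star}=0$, or $k^\star+1$ violates the inequality defining one of $k_1^\star$ and $k_2^\star$. In both cases
\[
D_{k^\star}^2\le\eta\sqrt{\frac{k^\star+1}N}\le\eta\sqrt{\frac{k^\star}N}+\eta^2\lesssim\rho_+^2 .
\]
If $k^\star\ge1$, apply Theorem~\ref{thm:k} with $k=k^\star$. If $k^\star=0$, then $\rho>D_0$, so $H_1$ is empty and we may always accept.\qed

\subsection{Proof of Corollary~\ref{cor}}

Write $\ell=\ln(1/\alpha)\ge\ln2$. Expanding $\delta$ gives
\[
\rho_+^2\lesssim\epsilon^2\ln\frac1\epsilon+\epsilon\sqrt{\frac{k^\star\ln(1/\epsilon)}N}+\frac{\sqrt{k^\star\ell}}N+\frac\ell N .
\]
If $k^\star\ge1$, the last two terms are $\lesssim\ell\sqrt{k^\star}/N$. If $k^\star=0$, then $k_2^\star=0<k_1^\star$, so $1/N<D_0^2\le\epsilon/\sqrt N$ and hence $\ell/N\le\ell\epsilon^2$. In either case these two terms are $\lesssim_\alpha E^2$ and $\lesssim P^2$.

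The first two terms appear in $E^2$. If $\epsilon\ge1/N$, each is also at most $P^2$, since $\ln(1/\epsilon)\le\ln(N/\alpha)$. If $\epsilon<1/N$, then $\epsilon^2\ln(1/\epsilon)\le1/N$, and they are absorbed by the last two terms.

Finally, the comparison of $E$ with $\rho_-$ holds term by term, because $k^\star\le k_1^\star$ and $k^\star\le k_2^\star$.\qed

\end{document}
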